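\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{mathtools,esint}
\usepackage{lmodern,booktabs,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[letterpaper,textheight=8.35in,left=0.85in,right=0.85in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\Tn}{\mathbb T^n}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\proofstep}[2]{\par\medskip\noindent\textbf{Step #1. #2}\par\smallskip}

\title[Regularity of stationary weak solutions near the energy class]
{Regularity of Weak Solutions of the Stationary Navier--Stokes Equations
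near the Energy Class in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Yang recently showed that the stationary Navier--Stokes equations
have regular solutions in every dimension. Whether a given weak solution is
regular is a different question, and it is open in dimensions five and six.
We prove that in these dimensions a weak solution is regular as soon as
$\nabla u\in L^{5n/(2n+2)}_{\loc}$. For $n=5$ this exponent is $2+\frac1{12}$,
whereas the scale-invariant exponent is $\frac52$. It lies below the exponent
that makes the cubic term of the energy identity integrable. We also prove
regularity when $\Delta u\in L^{2n/(n+2)}_{\loc}$, a condition with exactly the
scaling of the Dirichlet integral, and when the negative part of the pressure
is in weak $L^2$. No energy inequality is assumed. On the torus and in the
whole space the criteria hold for every $n\ge5$. In particular, a periodic weak
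solution in $W^{1,5/2}$ or in $W^{2,2}$ is regular in any dimension. The proof
uses a cutoff at two independent levels, one for the Bernoulli function and
one for the pressure. As an application, we remove point singularities with
$\int_{B_r}|u|^3=o(r)$. The case $\nabla u\in L^2$ is not settled.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We study the stationary incompressible Navier--Stokes system
\begin{equation}\label{eq:NS}
 -\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \Div u=0\qquad\text{in }G.
\end{equation}
Throughout, $n\ge5$, the set $G$ is open in $\Rn$ or is the unit flat torus
$\Tn$, and $f\in L^\infty(G;\Rn)$.

A \emph{weak solution} is a pair $u\in W^{1,2}_{\loc}$, $p\in L^1_{\loc}$ that
solves \eqref{eq:NS} in distributions. It is \emph{regular} on an open set if
$u\in W^{2,q}_{\loc}$ and $p\in W^{1,q}_{\loc}$ there for all finite $q$. A
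regular solution is smooth when $f$ is smooth. The \emph{singular set} $\Sigma$
is the complement in $G$ of the largest open set on which the solution is
regular. The Bernoulli function is
\[
 \theta=p+\frac{|u|^2}{2},
\]
and $a_\pm=\max\{\pm a,0\}$. Since $(u\cdot\nabla)u\in L^{n/(n-1)}_{\loc}$, the
interior Stokes estimates \cite[Chapter~IV]{Galdi} give, for every weak
solution,
\begin{equation}\label{eq:basic}
 \nabla^2u,\ \nabla p,\ \nabla\theta\in L^{n/(n-1)}_{\loc},
 \qquad |u|^2,\ p,\ \theta\in L^{n/(n-2)}_{\loc}.
\end{equation}
In particular, $u\cdot\Delta u$ is defined almost everywhere.

\subsection{Background}
Weak solutions are regular up to dimension four; the borderline case is due
to Gerhardt~\cite{Gerhardt}. From dimension five on, the scale-invariant
condition $\nabla u\in L^{n/2}$ is stronger than finiteness of the Dirichlet
integral, and the theory divides into two questions.

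The first is whether at least one regular solution exists. Frehse and
R\r{u}\v{z}i\v{c}ka~\cite{FR94a,FR94b,FR95,FR96} and Struwe~\cite{Struwe95}
approached it through the equation
\begin{equation}\label{eq:formal}
 -\Delta\theta+u\cdot\nabla\theta
 =-\frac12\sum_{i,j}(\partial_ju_i-\partial_iu_j)^2+f\cdot u-\Div f,
\end{equation}
which bounds $\theta$ from above. Li and Yang~\cite{LY} reached $n\le15$ in the
whole space. Wang and Yang~\cite{WY} then removed the restriction on the
dimension, both on $\Rn$ and on $\Tn$.

The second question is whether a given weak solution is regular. For
\emph{suitable} weak solutions, which satisfy a local energy inequality,
Struwe~\cite{Struwe88} and Dong--Strain~\cite{DS} proved that
$\mathcal H^{n-4}(\Sigma)=0$ for $n=5$ and $n=6$, respectively. A one-scale
criterion for $n=5$ was obtained by Li and Yu~\cite{LiYu}. Whether $\Sigma$ is
empty in these two dimensions is singled out in \cite{WY} as a major open
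problem. The existence proofs do not address it, because they apply
\eqref{eq:formal} to smooth or specially constructed solutions. For a general
weak solution, $u\cdot\nabla\theta$ is not known to be integrable, and it is
not known that $\theta_+$ is a subsolution. The local energy inequality is not
known to supply this property; see the discussion in \cite{CWWYY}.

The closest earlier result is the criterion of Frehse and
R\r{u}\v{z}i\v{c}ka~\cite{FR98}. It gives interior regularity of weak
solutions in $L^q$ with $q\ge4$, provided that $q>n/2$ for the Dirichlet
problem and $q>n/4$ for the periodic problem. For an isolated singularity,
Bang, Gui, Liu, Wang and Xie~\cite{BGLWX} proved removability when
$|u|\le C|x|^{-1}$. For suitable solutions in dimension five, Chen, Wang, Wang,
Yang and Yu~\cite{CWWYY} relaxed this to $\int_{B_r}|u|^3\le Cr^2$. Both of
these conditions are scale invariant.

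\subsection{Main results}
Our first result concerns the two dimensions of the open problem. Put
\[
 \sigma=\frac{n-4}{2n-3}\in\Bigl(0,\frac12\Bigr).
\]

\begin{theorem}\label{thm:local}
Let $n\in\{5,6\}$. A weak solution of \eqref{eq:NS} is regular in $G$ if it
satisfies any one of the following conditions.
\begin{enumerate}
\item[(a)] $|u|^{\sigma}|\nabla u|^2\in L^1_{\loc}$. This holds if
$\nabla u\in L^{5n/(2n+2)}_{\loc}$.
\item[(b)] $u\cdot\Delta u\in L^1_{\loc}$. This holds if
$\Delta u\in L^{2n/(n+2)}_{\loc}$.
\item[(c)] $p_-\in L^{2,\infty}_{\loc}$. This holds if $u\in L^{4,\infty}_{\loc}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The table lists the relevant thresholds for $q$ in the condition
$\nabla u\in L^q$. The third and fourth rows come from the Sobolev embedding.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $n=5$ & $n=6$ & general $n$\\
\midrule
finite Dirichlet integral & $2$ & $2$ & $2$\\
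condition (a) & $25/12$ & $15/7$ & $5n/(2n+2)$\\
$|u|^2|\nabla u|\in L^1$ & $15/7$ & $9/4$ & $3n/(n+2)$\\
$u\in L^4$, required in \cite{FR98} & $20/9$ & $12/5$ & $4n/(n+4)$\\
scale invariance & $5/2$ & $3$ & $n/2$\\
\bottomrule
\end{tabular}
\end{center}
The third row is the threshold for the usual proof of the energy identity.
Thus (a) gives regularity in a range where that proof is not available. It
follows from $u\in H^{1+(n-4)/10}_{\loc}$, while the scale-invariant space is
$H^{1+(n-4)/2}$. In this scale, four fifths of the gap between the critical
class and the energy class is removed. In (b) there is no gap in scaling:
$\|\Delta u\|_{2n/(n+2)}$ scales like $\|\nabla u\|_2$.
\end{remark}

When no singularity can enter through a boundary, the restriction on the
dimension disappears. By the \emph{whole-space case} we mean that $G=\Rn$, the
force has compact support, $\nabla u\in L^2(\Rn)$, and
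$u\in L^{2n/(n-2)}(\Rn)$. In this case $\nabla p$ and $-\Delta u$ are the
gradient and solenoidal parts of $f-(u\cdot\nabla)u$. We fix the constant in
$p$ so that \eqref{eq:basic} holds globally.

\begin{theorem}\label{thm:global}
Let $n\ge5$, and let $(u,p)$ be a weak solution of \eqref{eq:NS}.
\begin{enumerate}
\item Suppose that $G=\Tn$, or more generally that $\Sigma$ is a compact subset
of $G$. If one of \textup{(a)--(c)} holds, the solution is regular in $G$.
\item In the whole-space case, suppose that one of \textup{(a)--(c)} holds with
the local space replaced by the corresponding space over $\Rn$. Then the
solution is regular. If also $f=0$, then $u=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponents in (a)--(c) are bounded independently of $n$. Hence a periodic
weak solution with $u\in W^{1,5/2}$, $u\in W^{2,2}$ or $u\in L^4$ is regular in
every dimension. By contrast, the exponents in \cite{FR98} and in the
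scale-invariant criteria tend to infinity with $n$.
\end{remark}

The method also applies to isolated singularities.

\begin{theorem}\label{thm:point}
Let $n\ge5$, and let $(u,p)$ be a weak solution in $B_1$ that is regular in
$B_1\setminus\{0\}$. It is regular in $B_1$ if either
\begin{equation}\label{eq:cubic}
 \int_{B_r}|u|^3=o(r)\qquad(r\downarrow0),
\end{equation}
or $|\Delta u(x)|\le C|x|^{-\alpha-2}$ for some $\alpha<(n-2)/2$.
\end{theorem}

\begin{remark}
For $n=5$, condition \eqref{eq:cubic} replaces the bound $O(r^2)$ of
\cite{CWWYY} by $o(r)$. In general it allows $|u|=o(|x|^{-(n-1)/3})$. The
second condition covers singularities of homogeneity $-\alpha$ over the entire
range of $\alpha$ in which the Dirichlet integral is finite.
\end{remark}

These theorems fall short of a solution of the open problem. We do not prove
regularity from $\nabla u\in L^2_{\loc}$ alone, even for suitable weak
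solutions, and we do not claim that the exponents are optimal.

\subsection{Notation and the flux estimates}
Let $\Omega_{ij}=\partial_ju_i-\partial_iu_j$ and
$D(u)=\frac12\sum_{i,j}\Omega_{ij}^2$. Repeated indices are summed. By
\eqref{eq:basic}, the following identities hold almost everywhere:
\begin{equation}\label{eq:Lamb}
 \Delta u=\nabla\theta+\Omega u-f,\qquad
 \Delta u_i=\partial_j\Omega_{ij},\qquad u\cdot\Omega u=0.
\end{equation}
We use the truncations
\[
 T_k(s)=\max\{-k,\min\{s,k\}\},\qquad
 S(s)=\min\{1,(2-s)_+\},\qquad \gamma_k(s)=1-S(s/k).
\]
The letter $K$ denotes a compact subset of $G$. In the whole-space case we
also allow $K=\Rn$. There we fix $0\le\eta_1\le1$ in $C_c^\infty(B_2)$ with
$\eta_1=1$ on $B_1$, and put $\eta_R(x)=\eta_1(x/R)$. H\"older's inequality gives
\begin{equation}\label{eq:far}
 \lim_{R\to\infty}\int|h||\nabla\eta_R|=0
 \qquad\text{for }h\in L^{n/(n-1)}(\Rn).
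\end{equation}
Constants $C_n$ depend only on $n$. Other constants may depend on the
solution, but not on the truncation levels.

For $1\le t\le\Lambda$ define
\[
 W_K(t,\Lambda)=\int_{K\cap\{t<\theta<2t,\ p>-2\Lambda\}}|\nabla\theta|^2,
 \qquad
 P_K(\Lambda)=\Lambda^{-1/2}\int_{K\cap\{-2\Lambda<p<-\Lambda\}}|\nabla p|.
\]
We say that \emph{the flux vanishes on $K$} if there are
$t_j\le\Lambda_j$ with $t_j\to\infty$ such that
\begin{equation}\label{eq:flux}
 t_j^{-1}W_K(t_j,\Lambda_j)+t_jP_K(\Lambda_j)\longrightarrow0.
\end{equation}
Under (a), and with $t=\Lambda^{1-\sigma/2}$, we shall prove that
\[
 W_K(t,\Lambda)=o(t),\qquad P_K(\Lambda)=o(t^{-1}).
\]
The value of $\sigma$ is the one for which these two estimates match.

\subsection{Main ideas}
A singularity might act in \eqref{eq:formal} as a source located at
$\theta=+\infty$. We show that \eqref{eq:flux} excludes such a source, and that
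a solution without one is regular.

\paragraph{\textbf{(i) A cutoff in $\theta$ and $p$ at different levels.}}
On $\{\theta<2t,\ p>-2\Lambda\}$ both $u$ and $p$ are bounded. We prove that,
for every weak solution, \eqref{eq:formal} can be tested with functions that
vanish outside this set. Two errors remain. Diffusion across the layer
$\{t<\theta<2t\}$ contributes $W_K/t$. Transport into the region of low
pressure contributes $tP_K$. There is no cubic error on the layer, because
the transport term is a divergence for any function of $\theta$. Taking
$t\ll\Lambda$ is what allows us to go below the exponent $3n/(n+2)$.

\paragraph{\textbf{(ii) Control of $\nabla\theta$ on a layer.}}
The field $\Delta u=\nabla\theta+\Omega u-f$ is solenoidal. Up to errors that
tend to zero, this bounds $W_K/t$ by the integral of $|\Omega u|^2/t$ over the
same layer. The underlying observation, that $\Delta u$ has no flux through a
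closed level set of $\theta$, is central in the work of Korobkov, Pileckas and
Russo~\cite{KPR} on Leray's problem. Bernoulli layers were combined with a
pressure threshold by Wu~\cite{Wu}, in the Liouville problem for smooth
three-dimensional flows. Here the levels tend to infinity and the solution may
be singular on an unknown set. We justify the tests by the truncation method
for equations with $L^1$ data \cite{BBGGPV}.

\paragraph{\textbf{(iii) A bootstrap from the energy class.}}
The closure in \cite{WY} is an a priori estimate. It requires the Newtonian
potential of $\theta_+$ to be bounded from the start, which is not known for a
weak solution. We keep the idea of \cite{WY} of writing $|f||u|$ as a
divergence, but estimate the resulting field pointwise by the square root of
that potential, up to a logarithm. Each step then almost doubles the
integrability of $\theta_+$. For $n\le6$ we localize by choosing the cutoff on
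good spheres, as in \cite{FR96,BS}. The passage from $\theta_+$ to regularity
follows the strategy of \cite{FR94a}; we give a proof that needs no energy
inequality.

Sections~\ref{sec:identity} and~\ref{sec:flux} carry out (i) and (ii).
Sections~\ref{sec:integrability} and~\ref{sec:regularity} carry out (iii) and
prove Theorems~\ref{thm:local} and~\ref{thm:global}.
Section~\ref{sec:point} proves Theorem~\ref{thm:point}.

\section{The Bernoulli identity for an arbitrary weak solution}\label{sec:identity}

None of (a)--(c) is assumed in this section. We repeatedly use the following
fact. If $V\in L^2_{\loc}$ and $\Div V\in L^1_{\loc}$, then
\begin{equation}\label{eq:parts}
 \int V\cdot\nabla\phi=-\int\phi\Div V
\end{equation}
for compactly supported $\phi\in W^{1,2}\cap L^\infty$. It follows by mollifying
$\phi$. Recall also that the gradient of a Sobolev function vanishes almost
everywhere on each of its level sets.

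\begin{lemma}\label{lem:truncation}
Let $v\in W^{1,1}_{\loc}(G)$ satisfy $\Delta v=g+\Div f$ with
$g\in L^1_{\loc}$.
\begin{enumerate}
\item For compact $K$, the integral $\int_{K\cap\{|v|<k\}}|\nabla v|^2$ is
finite, and it is $o(k)$ as $k\to\infty$. The same holds for $K=G=\Rn$ if
$g\in L^1$, $\nabla v\in L^{n/(n-1)}$, and $f$ has compact support.
\item If $\phi\in W^{1,2}\cap L^\infty$ has compact support and vanishes almost
everywhere on $\{|v|>M\}$ for some $M$, then
$\int(\nabla v-f)\cdot\nabla\phi=-\int g\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a subscript $\varepsilon$ denote mollification. Choose
$0\le\zeta\in C_c^\infty(G)$ with $\zeta=1$ on $K$, and test the equation for
$v_\varepsilon$ with $\zeta T_k(v_\varepsilon)$. Young's inequality gives
\begin{equation}\label{eq:trunc}
 \limsup_{\varepsilon\to0}\int_K|\nabla T_k(v_\varepsilon)|^2
 \le\int\zeta|f|^2
 +2\int|T_k(v)|\bigl(\zeta|g|+|\nabla v-f||\nabla\zeta|\bigr).
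\end{equation}
The right side is $o(k)$ by dominated convergence. Lower semicontinuity proves
(1) for compact $K$. For $K=\Rn$, take $\zeta=\eta_R$ and use \eqref{eq:far}
before letting $k\to\infty$.

For (2), let $K=\supp\phi$ and $k>M$, and test with
$\phi S(|v_\varepsilon|/k)$. Then
\[
 \left|\int S(|v_\varepsilon|/k)
 \bigl((\nabla v_\varepsilon-f_\varepsilon)\cdot\nabla\phi+g_\varepsilon\phi\bigr)\right|
 \le\frac{2\|\phi\|_\infty}{k}
 \int_K\bigl(|\nabla T_{2k}(v_\varepsilon)|^2+|f_\varepsilon|^2\bigr).
\]
The fields $S(|v_\varepsilon|/k)\nabla v_\varepsilon$ converge in $L^1(K)$ and
are bounded in $L^2(K)$, so they converge weakly in $L^2(K)$. Moreover,
$S(|v|/k)=1$ almost everywhere on the set where $\phi$ or $\nabla\phi$ is
nonzero. Thus the limit of the left side as $\varepsilon\to0$ is
$|\int(\nabla v-f)\cdot\nabla\phi+\int g\phi|$. Now let $k\to\infty$ and use
\eqref{eq:trunc}.
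\end{proof}

The pressure satisfies
\begin{equation}\label{eq:pressure}
 \Delta p=-\partial_iu_j\partial_ju_i+\Div f.
\end{equation}
Consequently
\begin{equation}\label{eq:delta}
 \delta_K(\Lambda):=\frac1\Lambda\int_{K\cap\{|p|<2\Lambda\}}|\nabla p|^2
 \longrightarrow0\qquad(\Lambda\to\infty).
\end{equation}

Call $\phi$ \emph{tame} if it has compact support, belongs to
$W^{1,2}\cap L^\infty$, and vanishes almost everywhere on $\{|u|+|p|>M\}$ for
some $M$. On $\{|u|+|p|\le M\}$, the fields $\nabla\theta$ and $\Delta u$ are
locally square integrable, by \eqref{eq:Lamb} and \eqref{eq:delta}. Hence the
integrals below converge absolutely.

\begin{proposition}\label{prop:identities}
For every weak solution and every tame $\phi$,
\begin{gather}
 \int(\nabla\theta+\Omega u-f)\cdot\nabla\phi=0,\label{eq:A}\\
 \int(\nabla\theta-f)\cdot\nabla\phi
 +\int\phi\bigl(u\cdot\nabla\theta+D(u)-f\cdot u\bigr)=0.\label{eq:B}
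\end{gather}
\end{proposition}

\begin{proof}
Identity \eqref{eq:A} does not follow from $\Div\Delta u=0$ by density, since
$\Delta u$ need not be in $L^2_{\loc}$. We treat the pressure and the
convection term separately. By \eqref{eq:pressure} and
Lemma~\ref{lem:truncation},
\[
 \int(\nabla p-f)\cdot\nabla\phi=\int\phi\,\partial_iu_j\partial_ju_i.
\]
Let $v_i=T_M(u_i)$. Every field in $W^{1,2}_{\loc}$ satisfies
\[
 \Div\bigl((v\cdot\nabla)v-v\Div v\bigr)
 =\partial_iv_j\partial_jv_i-(\Div v)^2
\]
in distributions. Since $v$ is bounded, \eqref{eq:parts} applies to this
identity. Almost everywhere on the set where $\phi$ or $\nabla\phi$ is nonzero,
we have $v=u$ and $\nabla v=\nabla u$. Therefore
\[
 \int(u\cdot\nabla)u\cdot\nabla\phi=-\int\phi\,\partial_iu_j\partial_ju_i.
\]
Adding the two identities proves \eqref{eq:A}.

Next, $\phi u=\phi v\in W^{1,2}\cap L^\infty$. Apply \eqref{eq:parts} to the
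rows of $\Omega$. Skew-symmetry gives
\[
 \int\phi\,u\cdot\Delta u=-\int\Omega_{ij}\partial_j(\phi u_i)
 =-\int\phi D(u)+\int\Omega u\cdot\nabla\phi.
\]
By \eqref{eq:Lamb}, $u\cdot\Delta u=u\cdot\nabla\theta-f\cdot u$. Using
\eqref{eq:A} in the last integral, we obtain \eqref{eq:B}.
\end{proof}

\section{The flux from infinite Bernoulli levels}\label{sec:flux}

For $1\le t\le\Lambda$ put
\[
 \chi=S(-p/\Lambda),\qquad Z=\{\theta<2t,\ p>-2\Lambda\}.
\]
In this section $o(1)$ denotes a quantity that tends to zero as $t\to\infty$,
uniformly in $\Lambda\ge t$.

\subsection{The two-level cutoff}
Since $p\le\theta$ and $|u|^2=2(\theta-p)$, on $Z$ we have
\begin{equation}\label{eq:onZ}
 |p|<2\Lambda,\qquad |u|^2<8\Lambda,\qquad
 |\nabla\theta|+|\Delta u|\le C_n\bigl(\Lambda^{1/2}|\nabla u|+|\nabla p|+|f|\bigr).
\end{equation}
Let $\eta$ be Lipschitz with compact support. Let $g$ be bounded, Lipschitz,
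piecewise $C^1$, and zero on $[2t,\infty)$. Then $\eta\chi g(\theta)$ is a
bounded $W^{1,1}$ function that vanishes outside $Z$. Its gradient is in $L^2$
by \eqref{eq:onZ} and \eqref{eq:delta}. Thus
\begin{equation}\label{eq:tame}
 \eta\chi g(\theta)\quad\text{is tame.}
\end{equation}

The gradient $\nabla\chi$ equals $\nabla p/\Lambda$ on
$\{-2\Lambda<p<-\Lambda\}$ and vanishes almost everywhere else. Writing
$\delta=\delta_K(\Lambda)$, we get from \eqref{eq:onZ} and Cauchy--Schwarz
\begin{gather}
 \int_{K\cap Z}\bigl(|\nabla\theta|+|\Delta u|+|f|\bigr)|\nabla\chi|
 \le C_n\bigl(\|\nabla u\|_{L^2(K)}+\|f\|_{L^2(K)}+\delta^{1/2}\bigr)\delta^{1/2}
 =o(1),\label{eq:diffusive}\\
 P_K(\Lambda)\le\delta^{1/2}\,|K\cap\{p<-\Lambda\}|^{1/2}.\label{eq:P}
\end{gather}

\begin{lemma}\label{lem:layer}
Let $K'$ be a compact neighborhood of $K$ in $G$, or let $K=K'=\Rn$ in the
whole-space case. Every weak solution satisfies
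\begin{equation}\label{eq:layer}
 \frac1tW_K(t,\Lambda)
 \le\frac{C_n}t\int_{K'\cap\{\theta>t,\ |u|^2<16\Lambda\}}|u|^2|\nabla u|^2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
In this proof, define $\chi$ and $Z$ with $2\Lambda$ in place of $\Lambda$.
Then $\chi=1$ on $\{p>-2\Lambda\}$, and $|u|^2<16\Lambda$ on $Z$. Choose a smooth
$0\le\eta\le1$ supported in $K'$ with $\eta=1$ on $K$. By \eqref{eq:tame}, we may
take $\phi=\eta\chi S(\theta/t)$ in \eqref{eq:A}. This gives
\begin{equation}\label{eq:layer-identity}
\begin{split}
 &\frac1t\int_{\{t<\theta<2t\}}\eta\chi(\nabla\theta+\Omega u-f)\cdot\nabla\theta\\
 &\qquad=\int\chi S(\theta/t)\,\Delta u\cdot\nabla\eta
 +\int\eta S(\theta/t)\,\Delta u\cdot\nabla\chi.
\end{split}
\end{equation}
We have $\int\Delta u\cdot\nabla\eta=0$, and $\chi S(\theta/t)=1$ outside
$\{\theta>t\}\cup\{p<-t\}$. Hence the first integral on the right is $o(1)$.
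The second is $o(1)$ by \eqref{eq:diffusive}. Young's inequality now yields
\[
 \frac1t\int_{\{t<\theta<2t\}}\eta\chi|\nabla\theta|^2
 \le\frac1t\int_{\{t<\theta<2t\}}\eta\chi|\Omega u-f|^2+o(1).
\]
The contribution of $f$ is $O(1/t)$, and \eqref{eq:layer} follows.

For $K=\Rn$, use $\eta=\eta_R$ in \eqref{eq:layer-identity} and let $R\to\infty$
with $t,\Lambda$ fixed. The first integral on the right disappears by
\eqref{eq:far}, and the rest is unchanged.
\end{proof}

\subsection{Verification of the flux condition}

\begin{proposition}\label{prop:criteria}
Each of \textup{(a)--(c)} implies that the flux vanishes on every compact $K$.
Under the hypotheses of Theorem~\ref{thm:global}\textup{(2)}, it vanishes on
$\Rn$.
\end{proposition}

\begin{proof}
The spaces below are local. In the whole-space case they are global.

\proofstep{I}{Condition (a)}
Set
\[
 a=1-\frac\sigma2=\frac{3n-2}{4n-6},\qquad
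 m=\frac{5n}{2n-3},\qquad s=\frac{5n}{4n-1}.
\]
These numbers satisfy
\begin{equation}\label{eq:exponents}
 m=\frac{(2+\sigma)n}{n-2},\qquad
 \frac1s=\frac am+\frac12=\frac2m+\frac1n,\qquad
 \frac12+\frac m2\Bigl(1-\frac1s\Bigr)=a.
\end{equation}
The gradient of $|u|^{1+\sigma/2}$ is in $L^2$, so Sobolev's inequality gives
$u\in L^m$. Hence $|u||\nabla u|=|u|^a\cdot|u|^{\sigma/2}|\nabla u|\in L^s$.
The Stokes estimates give $\nabla p\in L^s$, and thus $p\in L^{m/2}$. In
particular, $|K\cap\{p<-\Lambda\}|=o(\Lambda^{-m/2})$. By H\"older's inequality
and \eqref{eq:exponents},
\[
 P_K(\Lambda)\le\Lambda^{-1/2}\|\nabla p\|_{L^s(K)}
 |K\cap\{p<-\Lambda\}|^{1-1/s}=o(\Lambda^{-a}).
\]
Choose $t=\Lambda^a\le\Lambda$. Then $tP_K(\Lambda)\to0$. On
$\{|u|^2<16\Lambda\}$ we have $|u|^2\le16t|u|^\sigma$. Lemma~\ref{lem:layer}
therefore gives
\[
 \frac1tW_K(t,\Lambda)
 \le C_n\int_{K'\cap\{\theta>t\}}|u|^\sigma|\nabla u|^2+o(1)\longrightarrow0.
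\]

\proofstep{II}{Condition (b)}
Let $\zeta\in C_c^\infty(G)$. Apply \eqref{eq:parts} with $V=\nabla u_i$ and
$\phi=\zeta u_iS(|u|/k)$, and sum over $i$. The term in which $S$ is
differentiated is at most $2\int_{\{|u|>k\}}|\zeta||\nabla u|^2$ in absolute
value. Letting $k\to\infty$ and using (b), we find that
\[
 \Delta\frac{|u|^2}2=u\cdot\Delta u+|\nabla u|^2
\]
in distributions. With \eqref{eq:pressure}, this shows that
$\Delta\theta-\Div f\in L^1$. Lemma~\ref{lem:truncation}, applied to $\theta$,
gives $t^{-1}W_K(t,\Lambda)=o(1)$. By \eqref{eq:P}, $P_K(\Lambda)\to0$. For each
$t$ we may therefore choose $\Lambda\ge t$ with $P_K(\Lambda)\le t^{-2}$.

\proofstep{III}{Condition (c)}
Take $\Lambda=t$. Since $|K\cap\{p<-t\}|\le Ct^{-2}$, estimate \eqref{eq:P} gives
$tP_K(t)\to0$. Lemma~\ref{lem:layer} gives
$t^{-1}W_K(t,t)\le C_n\int_{K'\cap\{\theta>t\}}|\nabla u|^2+o(1)\to0$.
\end{proof}

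We also verify the sufficient conditions listed in Theorem~\ref{thm:local}. If
$q=5n/(2n+2)$, then $1/m=1/q-1/n$ and $\sigma/m+2/q=1$. Thus
$\nabla u\in L^q_{\loc}$ implies (a), by the inequalities of Sobolev and
H\"older. For (b), the exponents $2n/(n+2)$ and $2n/(n-2)$ are conjugate. For
(c), the Calder\'on--Zygmund inequality in $L^{2,\infty}$, applied to
$\Delta p=-\partial_i\partial_j(u_iu_j)+\Div f$, gives $p\in L^{2,\infty}_{\loc}$.

\subsection{The subsolution inequality}
A function $0\le\eta\le1$ is an \emph{admissible weight} if it is Lipschitz, has
compact support in $G$, and $|u|^3+|p|^{3/2}$ is integrable on
$\supp\nabla\eta$. This includes $\eta\equiv1$ on the torus. In the whole-space
case we also admit $\eta\equiv1$.

\begin{proposition}\label{prop:subsolution}
Let $\eta$ be an admissible weight, and suppose that the flux vanishes on
$K=\supp\eta$. Then, for every $k>0$,
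\begin{equation}\label{eq:E}
\begin{split}
 &\frac1{2k}\int_{\{k<\theta<2k\}}\eta\bigl(|\nabla\theta|^2-|f|^2\bigr)\\
 &\qquad\le\int_{\{\theta>k\}}\bigl(\theta|u|+|\nabla\theta|+|f|\bigr)|\nabla\eta|
 +\int\eta\,\gamma_k(\theta)|f||u|.
\end{split}
\end{equation}
In particular, the left side is finite.
\end{proposition}

\begin{proof}
Suppose first that $K$ is compact. For $t\ge2k$ let
\[
 \gamma(s)=S(s/t)-S(s/k),\qquad \beta(s)=\int_0^s\gamma,\qquad b=\beta(2t).
\]
Then $0\le\gamma\le\gamma_k$, $0\le\beta(s)\le s_+$, and $\beta\le b\le2t$. The
derivative $\gamma'$ equals $1/k$ on $(k,2k)$ and $-1/t$ on $(t,2t)$, and it
vanishes elsewhere. Both $\gamma$ and $\beta-b$ vanish on $[2t,\infty)$.

Take $\phi=\eta\chi\gamma(\theta)$ in \eqref{eq:B} and drop the nonnegative term
containing $D(u)$:
\begin{equation}\label{eq:tested}
\begin{split}
 \int\eta\chi\gamma'(\theta)(\nabla\theta-f)\cdot\nabla\theta
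 \le{}&-\int\gamma(\theta)(\nabla\theta-f)\cdot(\chi\nabla\eta+\eta\nabla\chi)\\
 &-\int\eta\chi\,u\cdot\nabla\beta(\theta)+\int\eta\,\gamma_k(\theta)|f||u|.
\end{split}
\end{equation}
By Young's inequality, the left side is at least
\[
 \frac1{2k}\int_{\{k<\theta<2k\}}\eta\chi\bigl(|\nabla\theta|^2-|f|^2\bigr)
 -\frac2tW_K(t,\Lambda)-\frac1t\int_K|f|^2.
\]
On the right, the term containing $\nabla\chi$ is $o(1)$ by
\eqref{eq:diffusive}.

It remains to estimate the transport term. The field $u$ is solenoidal, and
$\eta\chi(\beta(\theta)-b)\in W^{1,2}$ by \eqref{eq:tame}. Using also
$\int u\cdot\nabla\eta=0$, we obtain
\begin{equation}\label{eq:transport}
\begin{split}
 -\int\eta\chi\,u\cdot\nabla\beta(\theta)
 ={}&\int\chi\beta(\theta)\,u\cdot\nabla\eta+b\int(1-\chi)\,u\cdot\nabla\eta\\
 &+\int\eta(\beta(\theta)-b)\,u\cdot\nabla\chi.
\end{split}
\end{equation}
The first term is at most $\int_{\{\theta>k\}}\theta|u||\nabla\eta|$. Since
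$b\le2\Lambda$, the second is at most
$2\int_{\{p<-\Lambda\}}|p||u||\nabla\eta|=o(1)$. The third integrand vanishes
outside $Z$, so by \eqref{eq:onZ} the third term is at most $6tP_K(\Lambda)$.

Pass to the limit along the sequence in \eqref{eq:flux}. Since $\chi\to1$ almost
everywhere, Fatou's lemma proves \eqref{eq:E}.

If $K=\Rn$ and $\eta\equiv1$, first use $\eta_R$ with $t,\Lambda$ fixed. The terms
in \eqref{eq:tested} and \eqref{eq:transport} that contain $\nabla\eta_R$ are
bounded by
\[
 \int|\nabla\theta-f||\nabla\eta_R|
 +\frac{Ct}R\int_{\{\theta>k\}\cup\{p<-\Lambda\}}|u|.
\]
This tends to zero as $R\to\infty$, by \eqref{eq:far} and because the last set
has finite measure. The remaining terms are estimated as before.
\end{proof}

\section{Integrability of the positive Bernoulli function}\label{sec:integrability}

We now show that \eqref{eq:E} places $\theta_+$ in $L^r_{\loc}$ for every finite
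$r$.

\subsection{A localized signed identity}
The next lemma is a version of the weighted estimate of \cite{FR94a}; compare
\cite[Lemma~3.2]{WY}. It uses only the distributional equation.

\begin{lemma}\label{lem:signed}
Let $(u,p)$ be a weak solution near $\overline{B_{2R}(y)}$. Then
\begin{equation}\label{eq:signed}
\begin{split}
 &\sup_{0<\rho\le R}\rho^{2-n}\int_{B_\rho(y)}|u|^2
 +\int_{B_R(y)}\frac{\theta_-}{|x-y|^{n-2}}\\
 &\qquad\le C_n\left(\int_{B_R(y)}\frac{\theta_+}{|x-y|^{n-2}}
 +R^{2-n}\int_{B_{2R}(y)}\bigl(|u|^2+|\theta|\bigr)+R^3\|f\|_\infty\right).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{eq:NS} with $\nabla\varphi$, where $\varphi\in C_c^\infty$, gives
\[
 \int u\otimes u:\Bigl(\nabla^2\varphi-\frac12\Delta\varphi\,I\Bigr)
 =-\int\theta\Delta\varphi-\int f\cdot\nabla\varphi.
\]
Let $z=x-y$, $d=\rho^2+|z|^2$, and $\Psi=d^{(4-n)/2}$. Differentiation shows that
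\begin{align*}
 -\Delta\Psi&=(n-4)d^{-n/2}\bigl(2|z|^2+n\rho^2\bigr),\\
 \nabla^2\Psi-\frac12\Delta\Psi\,I
 &=(n-4)(n-2)d^{-n/2}\Bigl(z\otimes z+\frac{\rho^2}2I\Bigr).
\end{align*}
Thus $-\Delta\Psi$ is comparable to $d^{(2-n)/2}$. The matrix is nonnegative, and
it is at least $c_n\rho^{2-n}I$ on $B_\rho(y)$.

Take $\varphi=\zeta\Psi$, where $\zeta$ is a standard cutoff supported in
$B_{2R}(y)$ and equal to one on $B_R(y)$. Then $|\nabla\varphi|\le C_n|z|^{3-n}$,
and $|\nabla^2\varphi|\le C_nR^{2-n}$ outside $B_R(y)$. This bounds the first term
in \eqref{eq:signed}. It also bounds $\int_{B_R(y)}\theta_-d^{(2-n)/2}$, and we
let $\rho\downarrow0$ to obtain the second.
\end{proof}

\subsection{Dimensions five and six}
For $n\le6$, \eqref{eq:basic} gives $u\in L^3_{\loc}$ and $p\in L^{3/2}_{\loc}$.
Hence every compactly supported Lipschitz function $0\le\eta\le1$ is an
admissible weight.

\begin{proposition}\label{prop:low}
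Let $n\in\{5,6\}$, and suppose that \eqref{eq:E} holds for all such $\eta$ and all
$k>0$. Then $\theta_+\in L^r_{\loc}(G)$ for every $r<\infty$.
\end{proposition}

\begin{proof}
Fix a ball $B_R\Subset G$, centered at the origin after a translation. For
$j\ge0$ set
\[
 r_j=R\Bigl(\frac12+\frac1{j+2}\Bigr),\qquad
 w_j=\bigl(\theta_+^{3/7}-2^{3j/7}\bigr)_+,\qquad
 X_j=\int_{B_{r_j}}\bigl(w_j^2+|\nabla w_j|^2\bigr).
\]

\proofstep{I}{Summation over the layers}
On $\{\theta>2^j\}$ we have $|\nabla w_j|^2\le\theta^{-8/7}|\nabla\theta|^2$.
Multiply \eqref{eq:E} with $k=2^i$ by $2^{-i/7}$ and sum over $i\ge j$. This gives
\begin{equation}\label{eq:summed}
 \int\eta|\nabla w_j|^2\le C2^{-j/7}\int_{\{\theta>2^j\}}
 \Bigl(\bigl(\theta|u|+|\nabla\theta|+1\bigr)|\nabla\eta|+\eta(1+|u|)\Bigr).
\end{equation}
In particular, $X_j\le X_0<\infty$.

On $\{\theta>2^{j+1}\}$ we have $w_j\ge c\,\theta^{3/7}\ge c$ and
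$|\nabla\theta|\le Cw_j^{4/3}|\nabla w_j|$. If $\eta$ vanishes outside $B_{r_j}$,
then \eqref{eq:summed} with $j+1$ in place of $j$ yields
\begin{equation}\label{eq:step}
 \int\eta|\nabla w_{j+1}|^2\le C2^{-j/7}
 \left(\int\Bigl(w_j^{7/3}(1+|u|)+w_j^{4/3}|\nabla w_j|\Bigr)|\nabla\eta|+X_j\right).
\end{equation}
Here we used $\int_{B_{r_j}}w_j^2(1+|u|)\le CX_j$, which follows from
$W^{1,2}\subset L^3$.

\proofstep{II}{Choice of the cutoff}
Let $d_j=r_j-r_{j+1}$. Let $E$ be the set of $\rho\in(r_{j+1},r_j)$ for which
\[
 \int_{\partial B_\rho}\bigl(w_j^2+|\nabla w_j|^2\bigr)\le\frac{4X_j}{d_j},\qquad
 \int_{\partial B_\rho}\bigl(|u|^2+|\nabla u|^2\bigr)
 \le\frac{4\|u\|_{W^{1,2}(B_R)}^2}{d_j}.
\]
Chebyshev's inequality gives $|E|\ge d_j/2$. Define
$\eta(x)=|E\cap(|x|,\infty)|/|E|$. This function is Lipschitz, equals one on
$B_{r_{j+1}}$, and vanishes outside $B_{r_j}$. For $h\ge0$ it satisfies
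\[
 \int h|\nabla\eta|=\fint_E\Bigl(\int_{\partial B_\rho}h\Bigr)d\rho.
\]
The spheres have dimension at most five. Hence
$W^{1,2}(\partial B_\rho)\subset L^{10/3}(\partial B_\rho)$, uniformly for
$R/2\le\rho\le R$. For almost every $\rho\in E$, with norms over
$\partial B_\rho$,
\begin{align*}
 \int_{\partial B_\rho}\Bigl(w_j^{7/3}(1+|u|)+w_j^{4/3}|\nabla w_j|\Bigr)
 &\le\|w_j\|_{10/3}^{7/3}\|1+|u|\|_{10/3}+\|w_j\|_{8/3}^{4/3}\|\nabla w_j\|_2\\
 &\le Cd_j^{-5/3}X_j^{7/6}.
\end{align*}

\proofstep{III}{The recurrence}
Since $\theta\in L^1(B_R)$,
\[
 \int_{B_{r_{j+1}}}w_{j+1}^2
 \le\|w_j\|_{L^3(B_{r_j})}^2|B_R\cap\{\theta>2^{j+1}\}|^{1/3}\le C2^{-j/3}X_j.
\]
Combine this with \eqref{eq:step} and Step~II. As $X_j\le X_0$ and
$d_j^{-1}\le C(j+2)^2$, we obtain
\[
 X_{j+1}\le C(j+2)^4\,2^{-j/7}X_j.
\]
The coefficient tends to zero, so $X_j=O(2^{-jr})$ for every $r$. Finally,
$|B_{R/2}\cap\{\theta>2^{j+1}\}|\le CX_j$, which proves the proposition.
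\end{proof}

\subsection{Arbitrary dimensions}
If $\Sigma$ is compact in $G$, fix $0\le\eta\le1$ in $C_c^\infty(G)$ with $\eta=1$
near $\Sigma$. This weight is admissible, because $u$ and $p$ are bounded on
$\supp\nabla\eta$. In the whole-space case take $\eta\equiv1$.

\begin{proposition}\label{prop:high}
In either case, suppose that \eqref{eq:E} holds for this $\eta$ and all $k>0$.
Then $\theta_+\in L^r_{\loc}(G)$ for every $r<\infty$.
\end{proposition}

\begin{proof}
We show that if $\theta_+\in L^r_{\loc}$ for some $r>1$, then
$\theta_+\in L^{r'}_{\loc}$ for all $r'<2r$. By \eqref{eq:basic}, the induction
can start at $r=n/(n-2)$.

\proofstep{I}{The source as a divergence}
The function $h=\eta|f||u|$ has compact support. Fix $0<R<1/8$ so that the closed
$4R$-neighborhood of $\supp h$ lies in $G$. Choose $\zeta\in C_c^\infty(B_R)$
equal to one near the origin, and let
\[
 J(z)=\frac{\zeta(z)\,z}{|S^{n-1}||z|^n},\qquad H=J*h.
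\]
Since $\Div J$ differs from the Dirac mass by a test function, we have
$h=\Div H+h_0$ with $h_0$ bounded. The field $H$ has compact support.

For $x\in\supp H$ put $\rho_j=2^{-j}R$ and
\[
 I(x)=1+\int_{B_R(x)}\frac{\theta_+(y)}{|x-y|^{n-2}}\,dy,\qquad
 N(x)=2+\sup_{0<\rho\le R}\fint_{B_\rho(x)}|u|.
\]
A dyadic decomposition, Cauchy--Schwarz and Lemma~\ref{lem:signed} give
\[
 |H(x)|\le C\sum_{j\ge0}\rho_j\fint_{B_{\rho_j}(x)}|u|
 \le C\sum_{j\ge0}\min\{I(x)^{1/2},2^{-j}N(x)\}
 \le CI(x)^{1/2}\log N(x).
\]
On $\supp H$, we have $I\in L^r$ by Young's inequality for convolutions. We also
have $N\in L^2$ by the maximal theorem, so $\log N$ lies in every $L^q$ with
$q<\infty$. Therefore
\begin{equation}\label{eq:H}
 H\in L^\mu\qquad\text{for }2\le\mu<2r.
\end{equation}

\proofstep{II}{The level recurrence}
Let $U$ be the interior of $\{\eta=1\}$, and put $A_k=U\cap\{\theta>k\}$. Then
$|A_k|\to0$. The function $\theta$ is bounded on $\supp\eta\setminus U$. Thus, for
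large $k$, the first integral on the right of \eqref{eq:E} is zero, and
$\phi=\eta\gamma_k(\theta)$ vanishes outside $A_k$. By \eqref{eq:E}, the function
$\phi$ belongs to $W^{1,2}$ and satisfies
\[
 \frac k2\int|\nabla\phi|^2\le\int h\phi+C|A_k|
 \le\|H\|_{L^2(A_k)}\|\nabla\phi\|_2+C|A_k|.
\]
Fix $\mu$ as in \eqref{eq:H}. Since $k^{-2}|H|^2\le1+k^{-\mu}|H|^\mu$, it follows
that
\[
 \int\bigl(|\nabla\phi|^2+\phi^2\bigr)\le C\bigl(|A_k|+k^{-\mu}\bigr).
\]
Now $\phi=1$ on $A_{2k}$, so Sobolev's inequality gives
\[
 |A_{2k}|\le C|A_{2k}|^{2/n}\bigl(|A_k|+k^{-\mu}\bigr)
 \le2^{-\mu-1}\bigl(|A_k|+k^{-\mu}\bigr)
\]
for all large $k$. Hence $k^\mu|A_k|$ is bounded as $k\to\infty$. The solution is
regular near each point outside $U$. Thus $\theta_+\in L^{r'}_{\loc}(G)$ for
$r'<\mu$, and $\mu$ can be taken arbitrarily close to $2r$.
\end{proof}

\section{Completing the regularity argument}\label{sec:regularity}

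Criteria of the following type go back to \cite{FR94a}. For solutions already
known to be regular, the corresponding estimate is
\cite[Proposition~2.3]{LY}. We need a version for arbitrary weak solutions.

\begin{proposition}\label{prop:regular}
Let $n\ge5$. A weak solution with $\theta_+\in L^n_{\loc}(G)$ is regular in $G$.
\end{proposition}

\begin{proof}
Fix a point of $G$, which we take to be the origin. For $y$ near the origin and
small $R$, H\"older's inequality gives
\begin{equation}\label{eq:potential}
 \int_{B_R(y)}\frac{\theta_+}{|x-y|^{n-2}}\le CR.
\end{equation}
Lemma~\ref{lem:signed} therefore provides $R_0>0$ and $M<\infty$ such that
\begin{equation}\label{eq:Morrey}
 \int_{B_\rho(y)}|u|^2\le M\rho^{n-2}\quad(|y|\le R_0,\ \rho\le R_0),
 \qquad \int_{B_{R_0}}\frac{|\theta|}{|x|^{n-2}}<\infty.
\end{equation}
By Lemma~\ref{lem:Hedberg}, $u$ is in $L^4$ near the origin. Define
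\[
 u_\lambda(x)=\lambda u(\lambda x),\qquad
 \theta_\lambda(x)=\lambda^2\theta(\lambda x),\qquad
 f_\lambda(x)=\lambda^3f(\lambda x).
\]
By \eqref{eq:Morrey}, $\theta_\lambda\to0$ in $L^1_{\loc}(\Rn)$ as
$\lambda\downarrow0$.

\proofstep{I}{Compactness of the rescaled velocities}
Fix $L\ge1$ and let $\lambda$ be small. Constants in this step may depend on $L$
and $M$, but not on $\lambda$. Write $X(r)=\|\nabla u_\lambda\|_{L^2(B_r)}$. For
$L\le r<R\le2L$, let $d=R-r$ and $B=B_{(r+R)/2}$. Lemma~\ref{lem:Hedberg},
applied to $u_\lambda$ times a cutoff, and \eqref{eq:Morrey} give
\begin{equation}\label{eq:L4}
 \|u_\lambda\|_{L^2(B_{2L})}\le C,\qquad
 \|u_\lambda\|_{L^4(B)}^2\le C\bigl(X(R)+d^{-1}\bigr).
\end{equation}
Choose $0\le\zeta\le1$ in $C_c^\infty(B)$ with $\zeta=1$ on $B_r$ and
$|\nabla\zeta|\le C/d$. The function $u_\lambda\cdot\nabla\zeta$ has integral zero.
By Bogovski\u{\i}'s theorem \cite[Section~III.3]{Galdi}, there is
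$w\in W^{1,2}_0(B)$ with $\Div w=u_\lambda\cdot\nabla\zeta$ and
$\|\nabla w\|_2\le C/d$.

Since $u_\lambda\otimes u_\lambda\in L^2(B)$, we may test the rescaled equation
with the solenoidal field $\zeta u_\lambda-w$. The convection term equals
\[
 -\frac12\int|u_\lambda|^2u_\lambda\cdot\nabla\zeta
 +\int u_\lambda\otimes u_\lambda:\nabla w,
\]
and its absolute value is at most $Cd^{-1}\|u_\lambda\|_{L^4(B)}^2$. With
\eqref{eq:L4}, we obtain
\[
 X(r)^2\le Cd^{-1}\bigl(X(R)+d^{-1}\bigr)\le\frac12X(R)^2+Cd^{-2}.
\]
Lemma~\ref{lem:iteration} gives $X(L)\le C$. Since $L$ is arbitrary, the family
$u_\lambda$ is bounded in $W^{1,2}\cap L^4$ on every ball.

\proofstep{II}{Every limit is zero}
Let $v$ be the $L^2_{\loc}$ limit of $u_\lambda$ along a sequence
$\lambda\downarrow0$. Then $v\in W^{1,2}_{\loc}\cap L^4_{\loc}$ and $\Div v=0$.
Passing to the limit in \eqref{eq:Lamb} gives
$\Delta v=\Omega(v)v\in L^{4/3}_{\loc}$. In particular, $v\cdot\Delta v=0$. For
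$\zeta\in C_c^\infty(\Rn)$, it follows that
\[
 0=\int\zeta v\cdot\Delta v
 =-\int\zeta D(v)+\int\Omega(v)v\cdot\nabla\zeta=-\int\zeta D(v).
\]
The last step uses $\Div\Delta v=0$. Hence $\Omega(v)=0$, and $v$ is harmonic.
By \eqref{eq:Morrey}, $\int_{B_\rho}|v|^2\le M\rho^{n-2}$ for all $\rho$, so the
mean value property forces $v=0$.

We have shown that $R^{2-n}\int_{B_{3R}}(|u|^2+|\theta|)\to0$ as $R\downarrow0$.
Apply Lemma~\ref{lem:signed} and \eqref{eq:potential} again. For every
$\varepsilon>0$ there is $R>0$ such that
\begin{equation}\label{eq:small}
 \int_{B_\rho(y)}|u|^2\le\varepsilon^2\rho^{n-2}\qquad(|y|\le R,\ \rho\le R).
\end{equation}

\proofstep{III}{Decay of the Dirichlet integral}
Let $|y|\le R/2$ and $\rho\le R/6$. Write $E(\rho)=\int_{B_\rho(y)}|\nabla u|^2$,
and let $\bar u$ be the mean of $u$ over $B_{2\rho}(y)$. By \eqref{eq:small},
$|\bar u|\le C_n\varepsilon/\rho$. Apply Lemma~\ref{lem:Hedberg} to
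$\zeta(u-\bar u)$, where $\zeta$ is a standard cutoff between $B_\rho(y)$ and
$B_{2\rho}(y)$. With Poincar\'e's inequality, this gives
\[
 \|u\otimes u-\bar u\otimes\bar u\|_{L^2(B_\rho(y))}
 \le\|u-\bar u\|_{L^4(B_\rho(y))}^2+2|\bar u|\,\|u-\bar u\|_{L^2(B_\rho(y))}
 \le C_n\varepsilon E(2\rho)^{1/2}.
\]
Let $h$ solve the homogeneous Stokes system in $B_\rho(y)$ with boundary values
$u$. Testing the difference of the equations with $u-h$ gives
\[
 \int_{B_\rho(y)}|\nabla(u-h)|^2
 \le C_n\varepsilon^2E(2\rho)+C_n\|f\|_\infty^2\rho^{n+2}.
\]
The components of $\nabla h$ are biharmonic, and $h$ minimizes the Dirichlet
integral among solenoidal fields with its boundary values. Thus
$\int_{B_{\tau\rho}(y)}|\nabla h|^2\le C_n\tau^nE(\rho)$ for $0<\tau<1$. Hence
\[
 E(\tau\rho)\le C_n(\tau^n+\varepsilon^2)E(2\rho)+C\rho^{n+2}.
\]
Choose $\tau$ and then $\varepsilon$ so that
$C_n(\tau^n+\varepsilon^2)\le\frac12(\tau/2)^{n-1}$. Iteration gives
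$E(\rho)\le C\rho^{n-1}$, uniformly for $|y|\le R/2$. By Morrey's lemma, $u$ is
H\"older continuous near the origin.

Now $u\otimes u$ is bounded there. The interior Stokes estimates give
$\nabla u\in L^q$ for every finite $q$. A second application gives $u\in W^{2,q}$
and $p\in W^{1,q}$ near the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Proposition~\ref{prop:criteria}, the flux vanishes on every compact set.
Proposition~\ref{prop:subsolution} then gives \eqref{eq:E} for all compactly
supported Lipschitz weights. Proposition~\ref{prop:low} yields
$\theta_+\in L^n_{\loc}$, and Proposition~\ref{prop:regular} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Regularity follows in the same way, with Proposition~\ref{prop:high} in place of
Proposition~\ref{prop:low}.

Suppose that $f=0$ in the whole-space case. Then \eqref{eq:E} with $\eta\equiv1$
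shows that $\gamma_k(\theta)$ is constant for each $k>0$. The constant is zero,
because $\{\theta>k\}$ has finite measure. Hence $\theta\le0$. By H\"older's
inequality and the global form of \eqref{eq:basic}, the right side of
\eqref{eq:signed} is $O(R^{4-n})$. Letting $R\to\infty$ gives $u=0$.
\end{proof}

\section{Application: removable point singularities}\label{sec:point}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
If $|\Delta u|\le C|x|^{-\alpha-2}$ with $\alpha<(n-2)/2$, then
$\Delta u\in L^{2n/(n+2)}(B_1)$, and Theorem~\ref{thm:global}(1) applies. Assume
from now on that \eqref{eq:cubic} holds.

\proofstep{I}{Decay of the pressure}
In $B_r$, decompose $p$ as
\[
 \partial_i\partial_j(-\Delta)^{-1}(u_iu_j\mathbf 1_{B_r})
 -\partial_i(-\Delta)^{-1}(f_i\mathbf 1_{B_r})
\]
plus a harmonic function. The Calder\'on--Zygmund inequality shows that
$p\in L^{3/2}_{\loc}(B_1)$. With the interior estimate for harmonic functions, it
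gives, for $0<\tau<1/2$ and $r<1/2$,
\[
 \int_{B_{\tau r}}|p|^{3/2}
 \le C_n\tau^n\int_{B_r}|p|^{3/2}+C_n\int_{B_r}|u|^3+Cr^{n+3/2}.
\]
Put $\Pi(r)=r^{-1}\int_{B_r}|p|^{3/2}$, and fix $\tau$ with $C_n\tau^{n-1}\le1/2$.
Then $\Pi(\tau r)\le\frac12\Pi(r)+o(1)$, so $\Pi(r)\to0$. By H\"older's
inequality,
\begin{equation}\label{eq:point-flux}
 \frac1r\int_{B_{2r}}\bigl(|\theta||u|+|\nabla\theta|+|f|\bigr)\longrightarrow0.
\end{equation}
For the middle term we used $\nabla\theta\in L^{n/(n-1)}_{\loc}$.

\proofstep{II}{Removal of the puncture}
Fix $0\le\eta\le1$ in $C_c^\infty(B_1)$ with $\eta=1$ near the origin. The weight
$\eta(x)(1-S(|x|/r))$ has compact support in the regular set. There $p$ and
$\theta$ are bounded, so the flux vanishes on this support.
Proposition~\ref{prop:subsolution} gives \eqref{eq:E} for this weight.

Let $r\downarrow0$. The part of the right side that comes from differentiating
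$S(|x|/r)$ tends to zero by \eqref{eq:point-flux}. Fatou's lemma therefore gives
\eqref{eq:E} for $\eta$. Since $\Sigma\subset\{0\}$,
Propositions~\ref{prop:high} and~\ref{prop:regular} show that the solution is
regular in $B_1$.
\end{proof}

\appendix
\section{Two standard lemmas}\label{app:standard}

The first lemma is an interpolation inequality, proved by Hedberg's
method~\cite{Hedberg}.

\begin{lemma}\label{lem:Hedberg}
Let $v\in W^{1,2}(\Rn)$, and suppose that $\int_{B_\rho(y)}|v|\le A\rho^{n-1}$ for
all balls. Then $\|v\|_4^2\le C_nA\|\nabla v\|_2$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Poincar\'e's
inequality on successive dyadic balls gives, at each Lebesgue point and for each
$\rho>0$,
\[
 |v(x)|\le C_n\rho\,\mathcal M|\nabla v|(x)+C_nA/\rho.
\]
Minimizing in $\rho$ gives $|v|^2\le C_nA\,\mathcal M|\nabla v|$. The maximal
theorem in $L^2$ finishes the proof.
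\end{proof}

The second is a special case of \cite[Chapter~V, Lemma~3.1]{Giaquinta}.

\begin{lemma}\label{lem:iteration}
Let $Y\ge0$ be bounded on $[L,2L]$, and suppose that
\[
 Y(r)\le\frac12Y(R)+A(R-r)^{-2}\qquad(L\le r<R\le2L).
\]
Then $Y(L)\le CAL^{-2}$ with an absolute constant $C$.
\end{lemma}

\end{document}
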